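\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{Steady Gas Discharge between Electrodes of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady Townsend discharges in the Morrow model, in an arbitrary smooth bounded domain of dimension two or three. We prove that a global continuum of steady states with positive densities bifurcates from the sparking voltage. This was known only between parallel plates and between concentric cylinders or spheres. We also bound the densities in terms of the voltage. Hence the continuum either reaches arbitrarily high voltages or returns to the non-ionized gas, and a steady discharge exists whenever the stability index is negative. Both endings occur. The continuum returns if the ratio of the electron mobility to the ion mobility is small. In planar domains and spherical shells, it reaches every voltage above the sparking voltage if the ionization coefficient is large.
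\end{abstract}

\begin{description}
\item[{\it Keywords:}] gas discharge, hyperbolic-elliptic system, global bifurcation, a priori bounds
\item[{\it 2020 Mathematics Subject Classification:}] 35M32, 35B32, 35B45, 76X05
\end{description}

\section{Introduction}

A strong voltage across a gas accelerates its free electrons until their collisions ionize neutral particles. When this production balances the loss of charge at the electrodes, the gas carries a steady discharge. We ask which steady discharges exist when the electrodes have no symmetry.

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded connected open set with smooth boundary. The components of $\partial\Omega$ are divided into two nonempty groups, the anode $\cA$ and the cathode $\cC$. In the model of Morrow \cite{Mo}, as derived by Degond and Lucquin-Desreux \cite{DL}, the steady ion density $\rho_i$, electron density $\rho_e$ and electrostatic potential $-\Phi$ obey
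\begin{subequations}\label{model}
\begin{gather}
\nabla\cdot(\rho_i\nabla\Phi)=k\,h(|\nabla\Phi|)\rho_e, \label{eqi}\\
-\nabla\cdot(\nabla\rho_e+\rho_e\nabla\Phi)=h(|\nabla\Phi|)\rho_e, \label{eqe}\\
\Delta\Phi=\rho_i-\rho_e, \label{eqp}\\
\rho_i=\rho_e=\Phi=0\ \text{ on }\cA,\qquad \rho_e=0,\ \ \Phi=\la\ \text{ on }\cC. \label{bc}
\end{gather}
\end{subequations}
Here $\la>0$ is the voltage, $k=k_e/k_i>0$ is the ratio of the mobilities, and $h(s)=ase^{-b/s}$, with $a,b>0$ and $h(0)=0$, is Townsend's ionization rate. The ions do not diffuse, so that \eqref{eqi} is hyperbolic in $\rho_i$.

For parallel plates, Suzuki and Tani \cite{ST} found the sparking voltage, at which the non-ionized gas loses its stability. Strauss and Suzuki constructed a global curve of steady states between plates \cite{SS1}, and later included secondary emission at the cathode \cite{SS2}. The work closest to ours is their paper \cite{SS3} on annular regions. It proves local bifurcation if the vacuum potential has no critical points. Between concentric cylinders or spheres it gives a global curve of radial solutions, which either has unbounded densities or ends at a second trivial solution. It does not decide between these alternatives, and it poses global bifurcation in non-radial domains as an open problem. The sequel \cite{SS4}, on secondary emission, is also radial. For a variant of the model with ion diffusion, He and Xie \cite{HX} construct steady states for small data, and He \cite{He} proves local bifurcation in a slab. Weak solutions of the unipolar problem without ionization are constructed in \cite{CNTV}.

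In this paper we solve the open problem of \cite{SS3}, with no assumption on the shape or topology of $\Omega$ or on the vacuum potential. We also determine which alternative holds in two ranges of the parameters, which is new even in the radial case.

We start from a device that is familiar in space-charge computations. Inserting \eqref{eqp} into \eqref{eqi} gives a Riccati equation for $\rho_i$ along each field line. We show that its solution depends continuously on $(\Phi,\rho_e)$ in the $C^1$ topology, even when the field has zeros. This supplies the compactness that ellipticity provides in the radial case. The degree argument of Rabinowitz \cite{Rab}, in its version for cones \cite{Da,Am}, then needs two a priori estimates. One excludes a dense quasi-neutral plasma at bounded voltage. The other is a Hopf lemma at the anode, where \eqref{eqi} degenerates.

\section{Main results}

\subsection{Steady states and notation}

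From now on we write $p=\rho_i$ and $n=\rho_e$, and $h$ without an argument means $h(|\nabla\Phi|)$. Note that
\begin{equation}\label{hb}
0\le h(s)\le as,\qquad h(s)\le \tfrac ab s^2 .
\end{equation}
Let $X$ be the cone of pairs $(p,n)$ of nonnegative functions in $C(\Ob)$, with the supremum norm. A point $(\la,p,n)\in(0,\infty)\times X$ determines $\Phi$ through \eqref{eqp} and \eqref{bc}, and $\Phi\in W^{2,q}(\Omega)$ for all $q<\infty$. We call the point a {\it positive steady state} if $p,n>0$ in $\Omega$, $n\in W^{2,q}(\Omega)$ for all $q<\infty$, and \eqref{model} holds, with \eqref{eqi} understood in distributions. Since $p\nabla\Phi$ is then continuous on $\Ob$ with bounded divergence, we may integrate \eqref{eqi} by parts against any Lipschitz function.

Let $H$ be the harmonic function that equals $0$ on $\cA$ and $1$ on $\cC$. By Hopf's lemma, $H$ is comparable to $\dist(\cdot,\cA)$ and $1-H$ to $\dist(\cdot,\cC)$. The {\it trivial solution} $(\la,0,0)$ has $\Phi=\la H$.

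\bigskip\noindent{\bf Notation.}
The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and integrals are over $\Omega$ unless indicated. We put $\delta=\dist(\cdot,\partial\Omega)$ and
\[
\cP=\{n\in C^1(\Ob);\ n=0\text{ on }\partial\Omega,\ \inf\nolimits_\Omega n/\delta>0\}.
\]
The lowest Dirichlet eigenvalue of $-\Delta$ is $\sigma_1$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Sparking voltage}

Let $g(s)=h(s)-s^2/4$. In the unknowns $u=e^{\Phi}n$ and $R=e^{\Phi/2}n$, equation \eqref{eqe} takes the two forms
\begin{gather}
L_\Phi u:=-\nabla\cdot(e^{-\Phi}\nabla u)-he^{-\Phi}u=0,\label{equ}\\
-\Delta R-\{g(|\nabla\Phi|)+\tfrac12\Delta\Phi\}R=0.\label{eqR}
\end{gather}
The lowest Dirichlet eigenvalue of the operator in \eqref{eqR} is
\begin{equation}\label{kap}
\kappa[\Phi]=\inf_{0\ne\psi\in H^1_0}\frac{\int e^{-\Phi}(|\nabla\psi|^2-h\psi^2)}{\int e^{-\Phi}\psi^2}.
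\end{equation}
It depends continuously on $\Phi\in C^1(\Ob)$. Pairing with the positive minimizer shows that, for $u\in\cP\cap H^2$,
\begin{equation}\label{sign}
L_\Phi u\ge0\ \Rightarrow\ \kappa[\Phi]\ge0,\qquad L_\Phi u\le0\ \Rightarrow\ \kappa[\Phi]\le0 .
\end{equation}
The number $\kappa(\la):=\kappa[\la H]$ is the {\it stability index} of \cite{SS3}. It is proved there, assuming $\nabla H\neq0$, that the trivial solution is stable if $\kappa(\la)>0$ and unstable if $\kappa(\la)<0$. The {\it sparking voltage} is the smallest $\la$ with $\kappa(\la)=0$ and $\kappa'(\la)<0$.

\begin{lem}\label{lkap}
If $\la_j\to\infty$ and $\|p_j-n_j\|_\infty$ is bounded, then $\kappa[\Phi_j]\to\infty$. The function $\kappa(\la)$ is positive for small and for large $\la$, and has finitely many zeros.
\end{lem}

\begin{proof}
Suppose that $\kappa[\Phi_j]\le C$ along a subsequence. Since $-g(s)\ge s^2/8-2a^2$, the eigenfunctions $R_j$ with $\|R_j\|_2=1$ satisfy $\int|\nabla R_j|^2+|\nabla\Phi_j|^2R_j^2\le C$. Also $\nabla\Phi_j/\la_j\to\nabla H$ uniformly. So an $L^2$ limit $R$ of the $R_j$ satisfies $R\nabla H=0$. This is impossible because $\nabla H\ne0$ a.e. Next, $\kappa(\la)\to\sigma_1$ as $\la\to0$. Finally $\la\mapsto g(\la|\nabla H|)\in L^\infty$ is holomorphic for $\operatorname{Re}\la>0$, so the simple eigenvalue $\kappa(\la)$ is real-analytic.
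\end{proof}

\subsection{Stationary solutions}

Let $\Sigma\subset(0,\infty)\times X$ consist of all positive steady states together with the finitely many points $(\la,0,0)$ for which $\kappa(\la)=0$.

\begin{thm}[Global Bifurcation]\label{T1}
Let $\kappa$ change sign at $\la^*$, as it does at the sparking voltage. Let $\sK$ be the connected component of $\Sigma$ that contains $(\la^*,0,0)$. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item The voltage is unbounded on $\sK$. In particular $\sK$ contains a positive steady state for every $\la>\la^*$ with $\kappa(\la)\neq0$.
\item $\sK$ is compact and contains a point $(\la^\#,0,0)$, $\la^\#\ne\la^*$, at which $\kappa$ changes sign in the opposite direction.
\end{enumerate}
Moreover, a positive steady state exists for every $\la$ with $\kappa(\la)<0$.
\end{thm}

The next theorem says that the densities are large exactly when the voltage is large.

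\begin{thm}[Density Bounds]\label{T2}
For all $\Lambda,k_1>0$ there is a constant $C=C(\Omega,a,b,\Lambda,k_1)$ such that every positive steady state with $\la\le\Lambda$ and $k\le k_1$ satisfies $\|p\|_\infty+\|n\|_\infty\le C$. Conversely, $\|p-n\|_\infty\to\infty$ along every sequence of positive steady states with $\la\to\infty$.
\end{thm}

Neither alternative in Theorem \ref{T1} can be dropped.

\begin{thm}[The Two Endings]\label{T3}\
\begin{enumerate}[(a)]
\item Fix $\Omega,a,b$ and $\la^*$ as in Theorem \ref{T1}. If $k$ is small enough, then (ii) holds.
\item Fix $b$ and $k$, and let $\Omega$ be any planar domain as above or a spherical shell. If $a$ is large enough, then the sparking voltage $\la^*$ exists, (i) holds, and $\sK$ contains a positive steady state for every $\la>\la^*$.
\end{enumerate}
\end{thm}

In case (b) the discharge thus persists at arbitrarily high voltages, although $\kappa(\la)>0$ there. The radial curve of \cite{SS3} is a connected subset of $\Sigma$, and our proofs apply to it. In case (a) it ends at a trivial solution. In case (b) both the voltage and the densities are unbounded along it.

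\begin{thm}[Regularity]\label{T4}
Every positive steady state has $n,\Phi\in C^2(\Omega\cup\cA)$, and $p$ is continuously differentiable along field lines. If $\nabla\Phi\ne0$ in $\Omega$, then $p,n,\Phi\in C^\infty(\Omega\cup\cA)$. This is always the case if $\Omega$ is a doubly connected planar domain.
\end{thm}

We do not prove that $\sK$ is a curve, or that the solutions are smooth up to the cathode. Theorem \ref{T3}(b) remains open for non-spherical domains in $\mathbb R^3$.

Section \ref{S3} solves the ion equation in a given field. Section \ref{S4} contains the a priori estimates, including Theorem \ref{T2}. Theorems \ref{T1}, \ref{T3} and \ref{T4} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, respectively.

\section{Transport equation}\label{S3}

\subsection{Characteristics}

If $V=0$ on $\partial\Omega$ and $\Delta V\in L^\infty$, then by a classical estimate \cite{Yu}
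\begin{equation}\label{LL}
|\nabla V(x)-\nabla V(x')|\le C\|\Delta V\|_\infty\, r(1+|\log r|),\qquad r=|x-x'|.
\end{equation}
Let $\Phi$ have bounded Laplacian and the boundary values \eqref{bc}. We attach to $\Ob$ a thin outer collar $\{x+r\nu(x);\ x\in\partial\Omega,\ 0\le r\le r_0\}$, where $\nu$ is the outer normal. We extend $E=\nabla\Phi$ by
\[
E(x+r\nu(x))=(1-r/r_0)\nabla\Phi(x).
\]
On the collar we extend $\Phi$ by its boundary values and $n$ by zero. By \eqref{LL} and Osgood's criterion, the {\it characteristic} $y(s)=y(s;x)$, defined by $\dot y=E(y)$ and $y(0)=x$, is unique and exists for all $s$. By uniqueness it depends continuously on $x$, and on $E$ in the supremum norm, locally uniformly in $s$. The function $\Phi(y(s))$ is nondecreasing, with derivative $|\nabla\Phi|^2$ while $y(s)\in\Omega$.

\begin{lem}\label{lchar}
Let $\Delta\Phi\in C(\Ob)$ and $w,F\in C(\Omega)$. Then $\nabla\cdot(w\nabla\Phi)=F+w\Delta\Phi$ in distributions if and only if $\frac d{ds}w(y)=F(y)$ along every characteristic in $\Omega$.
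\end{lem}

\begin{proof}
Mollifications of $E$ and their divergences converge locally uniformly in $\Omega$. So Liouville's formula passes to the limit: for $\varphi\in C_c(\Omega)$ and small $|s|$,
\[
\int\varphi\,dx=\int\varphi(y(s;x))\exp\Big(\int_0^s\Delta\Phi(y(\tau;x))\,d\tau\Big)dx .
\]
If $\frac d{ds}w(y)=F(y)$, we apply this to $w\varphi$ with $\varphi\in C_c^\infty(\Omega)$ and differentiate at $s=0$. The result is the distributional equation.

Conversely, that equation and the commutator lemma \cite[Lemma II.1]{DPL} imply that the mollifications $w_\ve$ satisfy $E\cdot\nabla w_\ve\to F$ in $L^1_{\rm loc}$. Using Liouville's formula we get $w(y(s;x))-w(x)=\int_0^sF(y(\tau;x))\,d\tau$ for small $|s|$ and a.e.\ $x$ in any given compact set. By continuity it holds for every $x$.
\end{proof}

For a positive steady state it follows that $\dot p=p(n-p)+khn$ along characteristics. Applying the lemma again, we obtain for every $\beta\in C^1$
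\begin{equation}\label{ren}
\nabla\cdot(\beta(p)\nabla\Phi)=\beta'(p)khn+\{\beta(p)-p\beta'(p)\}(p-n).
\end{equation}

\subsection{The ion density in a given field}

We call $(\la,\Phi,n)$ {\it admissible} if $\Phi$ has bounded Laplacian and the boundary values \eqref{bc}, $\inf_\Omega\Phi/H>0$, and $n\in\cP\cup\{0\}$. Then $E$ points strictly into $\Omega$ on $\cA$. We set
\[
\mu=\max\Phi-\la\ge0,\qquad f=khn+\mu^2,\qquad M=\|n\|_\infty+\|f\|_\infty^{1/2}.
\]
The term $\mu^2$ will vanish for solutions. It allows us to impose no condition on the field at the cathode. For $x\in\Ob$ consider the equation
\begin{equation}\label{ric}
\dot\pi=\pi\{n(y(s;x))-\pi\}+f(y(s;x)),\qquad s\le0 .
\end{equation}
The constants $0$ and $M$ are a sub- and a supersolution. If the backward characteristic meets $\cA$, let $\pi$ be the solution that vanishes at that moment. Otherwise let $\pi$ be the largest solution on $(-\infty,0]$. It exists for the following reason. Where $\pi>M$ we have $\dot\pi\le-(\pi-M)^2$, so every solution on $(-\infty,0]$ is at most $M$. Hence, for any $M'\ge M$, the solutions with $\pi(-T)=M'$ decrease to the largest one as $T\to\infty$.

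We define $P[\la,\Phi,n](x)=\pi(0)$. Then $0\le P\le M$, $P=0$ on $\cA$, and $P$ solves \eqref{ric} along characteristics.

\begin{lem}\label{lP}
Let $(\la,\Phi,n)$ be admissible and $P=P[\la,\Phi,n]$.
\begin{enumerate}[(i)]
\item If the backward characteristic from $x$ does not meet $\cA$, then every solution of \eqref{ric} with $\liminf_{s\to-\infty}\pi>0$ satisfies $\pi(0)=P(x)$.
\item $P\in C(\Ob)$, and $P>0$ in $\Omega$ if $n\in\cP$.
\item If admissible triples $(\la_j,\Phi_j,n_j)$ converge to $(\la,\Phi,n)$ in $\mathbb R\times C^1(\Ob)^2$, then $P_j\to P$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $\bar\pi\ge\pi$ be the largest solution. Near $-\infty$ the function $r=\log(\bar\pi/\pi)\ge0$ is bounded and satisfies $\dot r\le-(\bar\pi-\pi)\le-cr$. So $r\equiv0$.

Now take a sequence as in (iii), possibly a constant one. There is $t_0\in(0,\la)$ such that $|\nabla\Phi_j|\ge c$ on $\Ob\cap\{\Phi_j\le t_0\}$ for large $j$, and likewise for $\Phi$. Backward characteristics from this set reach $\cA$ in bounded time.

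{\it First we prove a lower bound.} Assume $n\in\cP$ and put $v_j=\max\Phi_j-\Phi_j$. We claim that there are $c_0,\theta>0$ such that, for large $j$, the solutions $\pi_j$ that define $P_j$ satisfy
\begin{equation}\label{low}
\pi_j\ge \ell_j:=c_0(v_j+\theta n_j^3)\quad\text{as long as }\Phi_j\ge t_0 .
\end{equation}
A characteristic that comes from $\cA$ spends a time between $c$ and $C$ in $\{t_0/2\le\Phi_j\le t_0\}$, where $f_j\ge c$. So $\pi_j\ge c_1>0$ when it reaches the level $t_0$. On $\{\Phi_j\ge t_0\}$ we have $v_j\le\mu_j+Cn_j$, because this set stays away from $\cA$ and $n_j\ge c\delta$ in $\Omega$. Choose $\theta$ with $\theta\|\nabla n_j\|_\infty^2\le2/9$. Then choose $c_0$ so that $\ell_j\le c_1$ and $\ell_j\le(n_j+\mu_j)/4$ on this set. The last inequality implies $\ell_j^2\le\frac12n_j\ell_j+\mu_j^2$. Therefore, along a characteristic in $\Omega$,
\begin{align*}
\dot\ell_j&=c_0(-|\nabla\Phi_j|^2+3\theta n_j^2\nabla n_j\cdot\nabla\Phi_j)\le\tfrac94c_0\theta^2n_j^4|\nabla n_j|^2\\
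&\le\tfrac12n_j\ell_j\le\ell_j(n_j-\ell_j)+f_j .
\end{align*}
On $\cC$ and its outer collar $\ell_j$ is constant, so the same inequality holds for a.e.\ time spent there. Thus $\ell_j$ is a subsolution of \eqref{ric}. Comparison proves \eqref{low} for both kinds of characteristics. Since $f>0$ on $\{0<\Phi\le t_0\}$, it also follows that $P>0$ in $\Omega$.

{\it Next we prove that $P_j(x_j)\to P(x)$ whenever $x_j\to x$.} This gives both the continuity of $P$ and (iii). If the backward characteristic $y$ from $x$ meets $\cA$, it does so transversally, and the assertion follows from continuous dependence for ODEs.

Otherwise $\Phi(y(s))>t_0$ for all $s\le0$. Then the $\pi_j$ are defined on intervals that exhaust $(-\infty,0]$. Every subsequence has a further subsequence that converges locally uniformly to a bounded solution $\pi\ge0$ of \eqref{ric}. We must show that $\pi(0)=P(x)$.

If $\mu>0$, then $\dot\pi\ge\mu^2-\pi^2$ forces $\pi\ge\mu$, and (i) applies. If $\mu=0$ and $n(y(s))\equiv0$, the equation is $\dot\pi=-\pi^2$, whose only nonnegative solution on $(-\infty,0]$ is zero. In the remaining case $\mu=0$, $n\in\cP$, and $y(s_0)\in\Omega$ for some $s_0\le0$. Then \eqref{low} yields $\pi\ge c_0(\la-\Phi+\theta n^3)$ along $y$. If $\Phi(y(s_0))<\la$, this bounds $\pi$ from below for $s\le s_0$. If $\Phi(y(s_0))=\la$, then $y(s_0)$ is an interior maximum point of $\Phi$, so $y$ is constant and $\pi\ge c_0\theta n(y)^3>0$. In either case (i) applies.
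\end{proof}

\section{A priori estimates}\label{S4}

\subsection{Maximum principles}

We use two facts from \cite[Theorems 8.18 and 8.19]{GT}. Let $\alpha$ be measurable and bounded between positive constants on a connected open set, and let $w\in C^1$. If $\nabla\cdot(\alpha\nabla w)\le C|\nabla w|$ and $w$ attains its minimum, then $w$ is constant (strong maximum principle). If $w\geq0$ and $\nabla\cdot(\alpha\nabla w)\le0$, then $\|w\|_{L^2(D')}\le C\inf_Dw$ for compact subsets $D,D'$ (weak Harnack inequality, $d\le3$).

\begin{lem}\label{lmax}
A positive steady state has the following properties.
\begin{enumerate}[(i)]
\item $0<\Phi<\la$ in $\Omega$. For every open $D\subset\Omega$, the maximum and minimum of $\Phi$ over $\overline D$ are attained on $\partial D$.
\item $n\in\cP$ and $\kappa[\Phi]=0$.
\item With $\gamma=ka/b$, we have for $x\in\Omega$
\[
p(x)\le(1+\gamma\Phi(x))\max\{n(x');\ \Phi(x')\le\Phi(x)\}.
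\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $p>0$ in $\Omega$ and $|\nabla\cdot(p\nabla\Phi)|\le C|\nabla\Phi|$, (i) follows from the strong maximum principle applied on small balls. Hopf's lemma for \eqref{equ}, together with \eqref{sign}, gives (ii).

Let $m$ be the maximum in (iii) and consider $w=p-m(1+\gamma\Phi)$ on the backward characteristic from $x$. There $n\le m$. Where $w>0$, \eqref{hb} gives
\[
\dot w=p(n-p)+khn-m\gamma|\nabla\Phi|^2\le-w^2 .
\]
If $w(x)>0$, then $w$ grows as $s$ decreases. The characteristic cannot reach $\cA$, where $w\le0$. So $w$ blows up, which is absurd.
\end{proof}

\subsection{Bounds on the densities}

\begin{proof}[Proof of Theorem \ref{T2}]
The converse statement follows from Lemmas \ref{lkap} and \ref{lmax}(ii). For the upper bound we put
\[
z=p-n,\qquad M=1+\|p\|_3,\qquad Z=1+\|z\|_3,\qquad I=\int p|\nabla\Phi|^2 .
\]

{\it Step 1. Energy estimates.} Since $0\le\Phi\le\Lambda$, the Gagliardo--Nirenberg inequality gives $\|\nabla\Phi\|_3^2\le C(1+\|z\|_{3/2})$. Hence
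\begin{equation}\label{zE}
\int|z||\nabla\Phi|\le C(1+\|z\|_{3/2})^{3/2}\le CZ^{3/2}.
\end{equation}
We test \eqref{eqi} with $(t-\Phi)_+$, $0\le t\le\la$. This function vanishes on $\cC$ and $p$ vanishes on $\cA$, so
\begin{equation}\label{lev}
\int_{\{\Phi<t\}}p|\nabla\Phi|^2=k\int hn\,(t-\Phi)_+ .
\end{equation}
From $hn\le a(p+|z|)|\nabla\Phi|$ and Young's inequality we deduce
\begin{equation}\label{cac}
\int_{\{\Phi<t\}}p|\nabla\Phi|^2\le C\int p\,(t-\Phi)_+^2+C\int|z||\nabla\Phi| .
\end{equation}
This remains true for $t>\la$, where the left side no longer changes. In particular $I\le C(M+Z^{3/2})$.

Next we integrate \eqref{ren} with $\beta=p^2/2$. The boundary term on $\cC$ is nonnegative, so $\frac12\int p^2z\le k\int hnp$. Testing \eqref{eqe} with $n$ gives $\int|\nabla n|^2-\frac12\int n^2z=\int hn^2$. The sum of the two is
\[
\int|\nabla n|^2+\frac12\int(p+n)z^2\le C\int|\nabla\Phi|(p^2+z^2)\le CI^{1/2}M^{3/2}+CZ^{5/2}.
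\]
As $|z|\le p+n$, we get $Z^3\le C(M^2+Z^{3/4}M^{3/2}+Z^{5/2})$. Consequently
\begin{equation}\label{en}
Z\le CM^{2/3},\qquad I\le CM,\qquad \int|\nabla n|^2+\int(p+n)z^2\le CM^2 .
\end{equation}

It now suffices to bound $M$. Indeed, if $M$ is bounded, then $n$ and $\nabla\Phi$ are bounded in $L^6$, so $hn$ is bounded in $L^3$. Then \eqref{equ} and \cite[Theorem 8.16]{GT} bound $\|n\|_\infty$, and Lemma \ref{lmax}(iii) bounds $\|p\|_\infty$.

{\it Step 2. The quasi-neutral limit.} Suppose that $M\to\infty$ along a sequence. We omit its index and pass to subsequences freely. By \eqref{en}, $n/M$ and $p/M$ converge in $L^3$ and a.e.\ to the same function $\bar n\in H^1_0$, and $\|\bar n\|_3=1$. The weak Harnack inequality for \eqref{equ} gives $n\ge c_DM$ on each compact $D\subset\Omega$. So \eqref{en} implies $\|z\|_{L^2(D)}\le C_DM^{1/2}$, while $\|z\|_{L^{3/2}(\Omega\setminus D)}\le C|\Omega\setminus D|^{1/3}M^{2/3}$. Thus $\|z\|_{3/2}=o(M^{2/3})$, and \eqref{zE} improves to
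\begin{equation}\label{oM}
\int|z||\nabla\Phi|=o(M).
\end{equation}
Let $G$ be the weak $L^2$ limit of $(p/M)^{1/2}|\nabla\Phi|$. Equations \eqref{eqi} and \eqref{eqe} combine to
\[
-\Delta n=(1+k)hn-\nabla\cdot(z\nabla\Phi).
\]
Dividing by $M$ and using \eqref{oM}, we find in the limit
\begin{equation}\label{amb}
0\le-\Delta\bar n\le C\bar n^{1/2}G\in L^{12/7}(\Omega).
\end{equation}
Since $12/7>d/2$, $\bar n$ is bounded. It is nonnegative, superharmonic and not zero, so $\bar n\ge c\delta$.

On a compact set $D$ we have $c_D|\nabla\Phi|\le(p/M)|\nabla\Phi|+|z||\nabla\Phi|/M$. The first term on the right is bounded in $L^{3/2}$ and the second tends to zero in $L^1$. Hence $\Phi\to\bar\Phi$ a.e., and $\nabla(t-\Phi)_+$ converges weakly in $L^1_{\rm loc}$ for each $t$. We divide \eqref{cac} by $M$, and use Egorov's theorem and weak lower semicontinuity. Since $c\delta\le\bar n\le C$, the result is
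\begin{equation}\label{cac2}
\int\delta\,|\nabla(t-\bar\Phi)_+|^2\le C\int(t-\bar\Phi)_+^2\qquad\text{for all }t\geq0 .
\end{equation}

{\it Step 3. The limit has no field.} Let $m=\operatorname{ess\,inf}\bar\Phi$ and $w_t=(t-\bar\Phi)_+/\|(t-\bar\Phi)_+\|_2$ for $t>m$. Along an inner normal to $\partial\Omega$, Schwarz's inequality gives $|w(r)-w(r')|^2\le|\log(r'/r)|\int\delta|w'|^2$. With \eqref{cac2} this shows that $\int_{\{\delta<\eta\}}w_t^2\le C\eta|\log\eta|$ for small $\eta$. So, along a sequence $t\downarrow m$, $w_t$ converges in $L^2(\Omega)$ and weakly in $H^1_{\rm loc}$ to some $w$ with $\|w\|_2=1$.

Now $\nabla w_t=0$ a.e.\ outside $\{m<\bar\Phi<t\}$, and the measure of this set tends to zero. Hence $w$ is a nonzero constant. But $w=0$ a.e.\ on $\{\bar\Phi>m\}$. Therefore $\bar\Phi\equiv m$.

Finally we take $t=m+\ve$ in \eqref{cac}. The measure of $\{\Phi\ge t\}$ tends to zero, so $\|G\|_2^2\le C\ve^2$. Thus $G=0$, and \eqref{amb} gives $\bar n=0$, a contradiction.
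\end{proof}

\subsection{The field at the anode}

\begin{lem}\label{lhopf}
For each $\Lambda$ there is $c>0$ such that $\Phi\ge cH$ for all positive steady states with $\la\le\Lambda$. In particular $\la\ge c$.
\end{lem}

\begin{proof}
Take any sequence of such states. By Theorem \ref{T2} and $W^{2,q}$ estimates, a subsequence satisfies $\la_j\to\la$ and $(\Phi_j,n_j)\to(\Phi,n)$ in $C^1(\Ob)^2$. It suffices to show that $\inf\Phi/H>0$. We have $\la>0$, since otherwise $\Phi=0$ and $\kappa[\Phi_j]\to\sigma_1$. The limit solves \eqref{eqe}, so $n\in\cP\cup\{0\}$. If $n=0$, then $p_j\to0$ by Lemma \ref{lmax}(iii), and $\Phi=\la H$. So let $n\in\cP$.

{\it First we show that $\Phi>0$ in $\Omega$.} On a ball $B\Subset\Omega$ we have $n_j\ge c_B>0$ for large $j$. Let $\beta(r)=(r^2+c_B^2)/(2c_B)$ for $0\le r\le c_B$ and $\beta(r)=r$ for $r\ge c_B$. Then the last term of \eqref{ren} is nonpositive on $B$. So a weak-star limit $\alpha\ge c_B/2$ of $\beta(p_j)$ satisfies $\nabla\cdot(\alpha\nabla\Phi)\le C|\nabla\Phi|$ in $B$. By the strong maximum principle the zero set of $\Phi$ is open in $\Omega$. Since $\la>0$, it is empty.

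{\it Next we compare $\Phi_j$ with a function of $n_j$.} Choose $\eta$ so that $|\nabla n_j|\ge c_0>0$ on $D=\{\dist(\cdot,\cA)<\eta\}$ for large $j$. On $\Ob\setminus D$ we have $\Phi_j\ge c_1>0$. Let $\Gamma(r)=\ve(e^{Lr}-1)$, where $L$ is fixed below and $\ve=\ve(L)$ is so small that $\Gamma(n_j)\le c_1$.

Suppose that $\Phi_j-\Gamma(n_j)$ has a negative minimum at $x$. Then $x\in D\cap\Omega$. If $\Phi_j(x')\le\Phi_j(x)$, minimality gives $\Gamma(n_j(x'))\le\Gamma(n_j(x))$, that is, $n_j(x')\le n_j(x)$. So the maximum in Lemma \ref{lmax}(iii) equals $n_j(x)$. At the point $x$ we therefore have
\[
\Delta\Phi_j\le\gamma n_j\Phi_j\le C\ve e^{Ln_j},\qquad
\Delta\Gamma(n_j)\ge\ve e^{Ln_j}(c_0^2L^2-CL),
\]
because $\Delta n_j$ is bounded. Both Laplacians are continuous. For a large $L$ independent of $j$, the function $\Phi_j-\Gamma(n_j)$ is thus strictly superharmonic near its minimum point, which is impossible. Hence $\Phi\ge\Gamma(n)\ge c\delta$, and the lemma follows.
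\end{proof}

\section{Global bifurcation}\label{S5}

\subsection{The fixed point problem}

We define the relatively open sets
\[
\sO_m=\{(\la,p,n)\in(0,\infty)\times X;\ \la+\|p\|_\infty+\|n\|_\infty<m,\ \inf\Phi/H>1/m\}
\]
and their union $\sO$. For $(\la,p,n)\in\sO$ let $\tilde u$ solve
\[
-\nabla\cdot(e^{-\Phi}\nabla\tilde u)=hn\ \text{ in }\Omega,\qquad\tilde u=0\ \text{ on }\partial\Omega .
\]
By Hopf's lemma $\tilde n:=e^{-\Phi}\tilde u\in\cP\cup\{0\}$. We set
\[
T(\la,p,n)=T_\la(p,n)=(P[\la,\Phi,\tilde n],\ \tilde n)\in X .
\]

\begin{lem}\label{lT}
The map $T$ is continuous and compact on each $\overline{\sO_m}$. Its fixed points are exactly the trivial solutions and the positive steady states. For each $\Lambda$, the set $\Sigma_\Lambda=\Sigma\cap\{\la\le\Lambda\}$ is a compact subset of some $\sO_m$.
\end{lem}

\begin{proof}
Along a sequence in $\overline{\sO_m}$, the functions $\Phi_j$ and $\tilde u_j$ are bounded in every $W^{2,q}$, so a subsequence converges in $C^1(\Ob)$. The limit satisfies $\Delta\Phi\in L^\infty$, $\Phi\ge H/m$ and $-\nabla\cdot(e^{-\Phi}\nabla\tilde u)\ge0$. Hence $(\la,\Phi,\tilde n)$ is admissible, and $T(\la_j,p_j,n_j)$ converges by Lemma \ref{lP}(iii). This proves compactness. The same argument for a convergent sequence proves continuity.

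Let $(p,n)=T_\la(p,n)$. Then \eqref{eqe} holds, and $\nabla\cdot(p\nabla\Phi)=khn+\mu^2$ by Lemma \ref{lchar}. Testing with $(\Phi-\la)_+$ gives
\[
\mu^2\int(\Phi-\la)_+\le-\int_{\{\Phi>\la\}}p|\nabla\Phi|^2\le0,
\]
so $\mu=0$. If $n=0$, then $p=0$. Otherwise $p>0$ in $\Omega$ by Lemma \ref{lP}(ii), and we have a positive steady state.

Conversely, a positive steady state lies in $\sO$ by Lemma \ref{lhopf}. It has $\tilde n=n$ and $\mu=0$, and $p$ solves \eqref{ric}. A backward characteristic from $x\in\Omega$ either meets $\cA$, where $p=0$, or stays in a compact set $\{t_0\le\Phi\le\Phi(x)\}\subset\Omega$, where $p\ge c$. So $p=P$ by Lemma \ref{lP}(i).

By Theorem \ref{T2} and Lemma \ref{lhopf}, $\Sigma_\Lambda\subset\sO_m$ for some $m$. It is the set of fixed points in $\overline{\sO_m}$ with $\la\le\Lambda$ and $\kappa[\Phi]=0$, and so it is compact.
\end{proof}

\subsection{Proof of global bifurcation}

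We use the fixed point index for compact maps of a cone, with its normalization, additivity and homotopy invariance over variable open sets \cite[Section 11]{Am}.

\begin{lem}\label{lind}
If $\kappa(\la)\ne0$, then $0$ is an isolated fixed point of $T_\la$. Its index $i(\la)$ is $1$ if $\kappa(\la)>0$ and $0$ if $\kappa(\la)<0$.
\end{lem}

\begin{proof}
For $U=(p,n)$ in a small closed ball of $X$ about $0$, $\Phi$ is $C^1$-close to $\la H$. So $(\la,U)\in\sO$, $\mu=0$, and $\kappa[\Phi]$ has the sign of $\kappa(\la)$. In particular the ball contains no positive steady state. Note that $L_\Phi\tilde u=h(n-\tilde n)$.

Let $\kappa(\la)>0$ and $U=\theta T_\la U$ with $0\le\theta\le1$. Then $L_\Phi\tilde u\le0$, so $\tilde u=0$ by \eqref{sign}. Hence $T_\la U=0$ and $U=0$. The index is therefore that of the zero map, namely $1$.

Let $\kappa(\la)<0$ and $U=T_\la U+(0,\theta)$ with $\theta>0$. Then $hn\not\equiv0$, so $\tilde u\in\cP$, and $L_\Phi\tilde u=\theta h\ge0$. This contradicts \eqref{sign}. So $T_\la$ is homotopic to a map without fixed points in the ball, and the index is $0$.
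\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If the voltage is unbounded on $\sK$, then (i) holds by connectedness. Otherwise $\sK\subset\{\la<\Lambda\}$ for some $\Lambda$, and $\sK$ is a component of the compact set $\Sigma_\Lambda$. A component of a compact metric space is the intersection of its open and closed neighborhoods. So there is an open set $\sU$ with $\sK\subset\sU\subset\sO_m$ and $\partial\sU\cap\Sigma=\emptyset$, whose closure contains no trivial point of $\Sigma\setminus\sK$.

For $\kappa(\la)\ne0$ let $J(\la)$ be the total index of the nonzero fixed points of $T_\la$ in the slice $\sU_\la$. By homotopy invariance $J$ is locally constant, and it vanishes for small and for large $\la$. Let $\la_0$ be a zero of $\kappa$. If $(\la_0,0,0)\notin\sK$, the index of $T_\la$ on $\sU_\la$ equals $J(\la)$ for $\la$ near $\la_0$. If $(\la_0,0,0)\in\sK$, it equals $J(\la)+i(\la)$. In both cases this index is constant across $\la_0$. Hence the jumps of $i$ at the trivial points of $\sK$ add up to zero. By Lemma \ref{lind} the jump at $\la^*$ is $\pm1$. So another jump has the opposite sign, which is (ii).

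Finally let $\kappa(\la_1)<0$. Take $\la_0<\la_1$ so small that $\kappa(\la_0)>0$ and $\Sigma_{\la_0}$ is empty. Take $m$ so large that $\sO_m$ contains all fixed points with $\la_0\le\la\le\la_1$. The index of $T_\la$ on the slice of $\sO_m$ is $1$ at $\la_0$, and hence also at $\la_1$. Since $i(\la_1)=0$, there is a nonzero fixed point.
\end{proof}

\section{The two endings}\label{S6}

\subsection{Small mobility ratio}

The following lemma treats the limit problem for $k\to0$.

\begin{lem}\label{lk0}
If $\Lambda$ is large enough, there is no pair $n\in\cP$, $0\le\Phi\le\Lambda$, belonging to every $W^{2,q}$, that satisfies \eqref{eqe}, $\Phi|_\cA=0$, $\Phi|_\cC=\Lambda$ and
\begin{equation}\label{k0}
\Delta\Phi=-n\,\mathbf 1_{\{\nabla\Phi\ne0\}}\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Suppose there are such pairs with $\Lambda\to\infty$. The constants below do not depend on $\Lambda$. Let $R$ be the positive multiple of $e^{\Phi/2}n$ with $\|R\|_2=1$. By \eqref{eqR},
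\[
-\Delta R=VR,\qquad V:=g(|\nabla\Phi|)-\tfrac12n\mathbf 1_{\{\nabla\Phi\ne0\}}\le a^2 .
\]
So $R\le C$ and $\int VR^2\ge\sigma_1$. It follows that $S=\{V>0,\ R\ge c_0\}$ has measure at least $c$, for a small $c_0$. On $S$ we have $0<|\nabla\Phi|<4a$ and $n<2a^2$. Let $t=\inf_S\Phi$. For $x'\in S$ and any $x$,
\[
n(x)=n(x')\frac{R(x)}{R(x')}e^{(\Phi(x')-\Phi(x))/2}.
\]
Letting $\Phi(x')\to t$, we get $n\le2B$ on $\{\Phi\ge t\}$ for a constant $B$, which we take larger than $a^2/2$.

We claim that
\begin{equation}\label{nlin}
n\le B\{2+(t-\Phi)_+\}\quad\text{in }\Omega .
\end{equation}
Let $w=n-B(2+t-\Phi)$ and $D=\{\Phi<t,\ w>0\}$. Then $w=0$ on $\partial D$ and $n>2B$ in $D$. By \eqref{eqe},
\[
-\Delta w-\nabla\Phi\cdot\nabla w=hn+(n-B)\Delta\Phi-B|\nabla\Phi|^2 .
\]
The right side vanishes a.e.\ where $\nabla\Phi=0$. Elsewhere in $D$ it is at most $an|\nabla\Phi|-\frac12n^2-B|\nabla\Phi|^2\le0$. By the maximum principle $D$ is empty, which proves \eqref{nlin}.

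Thus $F=(t-\Phi)/\Lambda$ satisfies $|F|\le1$ and $0\le\Delta F\le B(2/\Lambda+F_+)$. A subsequence converges in $C^1(\Ob)$ to a function $\bar F\in W^{2,q}$ with $0\le\Delta\bar F\le B\bar F_+$. It is not constant, because its values on $\cA$ and $\cC$ differ by $1$. On $S$ we have $F\le0$ and $|\nabla F|\le4a/\Lambda$. Hence $\{\bar F\le0,\ \nabla\bar F=0\}$ has positive measure.

On each component of $\{\bar F<0\}$ the function $\bar F$ is harmonic and not constant, so its critical points there form a null set. Therefore $\{\bar F=0\}$ has positive measure. But a solution of $|\Delta\bar F|\le B|\bar F|$ in a connected open set that vanishes on a set of positive measure vanishes identically \cite{FG}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
The function $\kappa$ does not depend on $k$. Fix $\Lambda$ as in Lemma \ref{lk0} and larger than all zeros of $\kappa$. It suffices to show that for small $k$ there is no positive steady state with voltage $\Lambda$, for then $\sK\subset\{\la<\Lambda\}$.

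Suppose there are such states with $k_j\to0$. By Theorem \ref{T2} we may assume that $(\Phi_j,n_j)\to(\Phi,n)$ in $C^1$ and weakly in $W^{2,q}$, and that $p_j\to p$ weakly-star. If $n=0$, then $p=0$ by Lemma \ref{lmax}(iii), so $\kappa(\Lambda)=\lim\kappa[\Phi_j]=0$, which is false. Hence $n\in\cP$. By \eqref{lev} with $t=\Lambda$, we have $\int p|\nabla\Phi|^2=0$. Since also $\Delta\Phi=0$ a.e.\ on $\{\nabla\Phi=0\}$, the limit satisfies \eqref{k0}. This contradicts Lemma \ref{lk0}.
\end{proof}

\subsection{Large ionization coefficient}

Fix $\eta>0$ such that $\{\delta\le5\eta\}$ is a tubular neighborhood of $\partial\Omega$. Let $K=\{x\in\Omega;\ \delta\ge\eta\}$. Its interior $K^\circ$ is connected. We will show that the oscillation of $\Phi$ on $K$ cannot cross a fixed value.

\begin{lem}\label{lgap}
Fix $b,k,\omega>0$. If $d=2$ and $a$ is large enough, no positive steady state has $\osc_K\Phi=\omega$. The same is true of radial states in a spherical shell.
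\end{lem}

\begin{proof}
We write the proof for $d=2$. In the radial case the circles below are replaced by radial segments, and the discs by the shells that these segments generate. Nothing else changes.

Suppose there are such states with $a\to\infty$. We omit the index and pass to subsequences freely. Let $\phi=\Phi-\min_K\Phi$ and $D_r=\{x\in\Omega;\ \dist(x,\cC)>r\}$. By Lemma \ref{lmax}(i),
\begin{equation}\label{sides}
\phi\le\omega\ \text{ on }D_\eta,\qquad\phi\ge0\ \text{ where }\dist(\cdot,\cA)\ge\eta .
\end{equation}
Since $h(s)\ge ae^{-b/\ve}s$ for $s\ge\ve$, there are numbers $\ve_a\to0$ such that
\begin{equation}\label{eps}
s\le\ve_a(1+h(s))\quad\text{for all }s\ge0 .
\end{equation}

{\it Step 1. It suffices to bound $\phi$ from below on a fixed neighborhood $O$ of $K$.} Indeed, $W=e^{-\phi}$ is then bounded on $O$. For $\psi\in C_c^\infty(O)$, \eqref{eps} and $\kappa[\Phi]=0$ give
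\[
\int|\nabla W|\psi^2\le\ve_a\int W(1+h)\psi^2\le\ve_a\int W(\psi^2+|\nabla\psi|^2)\to0 .
\]
Fix a small $r>0$. About each point of $K$ there are circles, with radii in $(r,2r)$, on which the oscillation of $W$ tends to zero. By Lemma \ref{lmax}(i) the same holds on the discs they enclose. So $\osc_KW\to0$, whereas $\osc_KW=1-e^{-\omega}$.

In view of \eqref{sides} and Lemma \ref{lmax}(i), it remains to prove the following claim. {\it If $x_0\in\Omega$ and $\dist(x_0,\cA)=\eta$, then along a subsequence $\phi\ge-C$ on some circle about $x_0$ with radius in $(\eta/4,\eta/2)$.} Finitely many such points $x_0$ suffice.

{\it Step 2. The ionization on the anode side.} Fix a ball $B\Subset K^\circ\cap D_{3\eta}$ and let $N=1+\int_Bn$. The function $u=e^\phi n/N$ solves
\begin{equation}\label{uN}
-\nabla\cdot(e^{-\phi}\nabla u)=hn/N .
\end{equation}
By the weak Harnack inequality $u$ is bounded in $L^2_{\rm loc}(K^\circ)$. So is $\nabla\log u$, as we see by testing with $\psi^2/u$, $\psi\in C_c^\infty(K^\circ)$. Hence $\nabla u$ is bounded in $L^1_{\rm loc}(K^\circ)$.

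For such $\psi$ we also have $\int p\psi^2=\int n\psi^2+\int\phi\,\Delta(\psi^2)\le CN$. Testing \eqref{eqi} with $\phi\psi^2\ge0$ gives
\[
\int p|\nabla\phi|^2\psi^2\le4\omega^2\int p|\nabla\psi|^2\le CN .
\]
Thus $p|\nabla\phi|/N$ is bounded in $L^1_{\rm loc}(K^\circ)$. Now we test \eqref{eqi} with a cutoff that equals $1$ on $D:=D_{2\eta}$ and $0$ outside $D_{3\eta/2}$. Since $p=0$ on $\cA$, we obtain
\begin{equation}\label{ion}
\int_Dhn\le CN .
\end{equation}

Let $\xi$ be a cutoff that equals $1$ on $D_{3\eta}$ and $0$ outside $D$. Let $-\Delta\varphi_0=1$ in $\Omega$ with $\varphi_0=0$ on $\partial\Omega$. Testing \eqref{eqe} with $\xi\varphi_0$ gives $\int_Dn\le CN+C\int_Dn|\nabla\phi|$. Together with \eqref{eps} and \eqref{ion}, this yields
\begin{equation}\label{drift}
\int_Dn\le CN,\qquad\int_Dn|\nabla\phi|=o(N).
\end{equation}

{\it Step 3. The claim when $N$ is bounded.} Let $w\ge0$ solve $-\Delta w=n\mathbf 1_D$ in $\Omega$ with zero boundary values. It is bounded in $W^{1,1}$. The function $\phi-w$ is subharmonic in the connected set $D$, at most $\omega$, and bounded in $L^1(B)$. Such a family is bounded in $W^{1,1}_{\rm loc}(D)$, and therefore so is $\phi$. By Fubini's theorem $\phi$ is bounded on suitable circles about $x_0$.

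{\it Step 4. The claim when $N\to\infty$.} By \eqref{eqe}, \eqref{ion} and \eqref{drift}, $-\Delta(n/N)$ is the sum of a nonnegative function bounded in $L^1(D)$ and the divergence of a field that tends to zero in $L^1(D)$. We write $n/N$ as the Newtonian potential of these two terms plus a harmonic function. This shows that $n/N\to\bar n$ in $L^1_{\rm loc}(D)$, where $\bar n\ge0$ is superharmonic and $\int_B\bar n=1$. Hence $\bar n\ge c$ on the disc of radius $\eta/2$ about $x_0$.

Let $\hat u=\min(u,1)$. We test \eqref{uN} with $\hat u\xi$ and use \eqref{sides}, \eqref{ion} and the bound on $\nabla u$ from Step 2. It follows that $\hat u$ is bounded in $H^1(D_{3\eta})$. By Fubini's theorem and Fatou's lemma, there are a circle $S$ about $x_0$, with radius in $(\eta/4,\eta/2)$, and a subsequence such that
\[
\hat u\to\bar u\ \text{ uniformly on }S,\qquad\frac nN\to\bar n\ge c\ \text{ a.e.\ on }S,\qquad\int_S\frac nN|\nabla\phi|\to0 .
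\]
On $K$ we have $\hat u\ge\min(n/N,1)$, so $\bar u(x_1)>0$ at some $x_1\in S\cap K$. Let $S'$ be the component of $\{\bar u>0\}$ in $S$ that contains $x_1$. Since $n/N\ge e^{-\omega}\hat u$, the integral of $|\nabla\phi|$ over each compact arc of $S'$ tends to zero. So $\phi\ge-o(1)$ uniformly on such arcs. It follows that $\bar u\ge\min(c,1)$ on $S'$. By continuity $S'$ has no endpoint. Thus $S'=S$, and $\phi\ge-o(1)$ on $S$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Fix $\la_1>0$ with $\la_1^2\|\nabla H\|_\infty^2<4\sigma_1$. Suppose that $\kappa(\la)=0$ for some $\la\le\la_1$, and let $R$ be the normalized eigenfunction. Put $s=\la|\nabla H|$. Since $sg'(s)\ge g(s)-s^2/4$,
\[
-\la\kappa'(\la)=\int sg'(s)R^2\ge\int|\nabla R|^2-\frac14\int s^2R^2>0 .
\]
For large $a$ we have $\kappa(\la_1)<0$. So $\kappa$ has exactly one zero $\la^*$ in $(0,\la_1]$, and it is the sparking voltage.

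Let $d=2$ and $\omega=\la_1\osc_KH$. By Lemma \ref{lgap}, the continuous function $\osc_K\Phi$ omits the value $\omega$ on $\Sigma$ if $a$ is large. It is less than $\omega$ at $(\la^*,0,0)$, and hence on all of $\sK$. It is greater than $\omega$ at every other trivial point of $\Sigma$. So $\sK$ contains no other trivial point, and Theorem \ref{T1} gives the result.

In a spherical shell $T$ commutes with rotations. Section \ref{S5} therefore applies unchanged to the cone of radial pairs. The same argument then shows that the radial component, which is a subset of $\sK$, contains a positive steady state for every $\la>\la^*$.
\end{proof}

\section{Regularity}\label{S7}

\begin{proof}[Proof of Theorem \ref{T4}]
Differentiability along field lines is Lemma \ref{lchar}. By Lemma \ref{lhopf} we may fix $t_0>0$ with $\nabla\Phi\ne0$ on $\Ob\cap\{\Phi\le t_0\}$. Let $t\in(t_0,\la)$. Then $p\ge c_0>0$ on $\{t_0\le\Phi\le t\}$.

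{\it First we prove that $p$ is Dini continuous on $\{\Phi\le t\}$.} Extend $p$ by zero to the outer collar of $\cA$. Let $y,y'$ be the backward characteristics from two points $x,x'$ of $\Ob\cap\{\Phi\le t\}$, and let $\pi=p(y)$, $\pi'=p(y')$. Since $n$ and $khn$ belong to $C^{1/2}$,
\[
\frac d{ds}(\pi-\pi')=(n(y)-\pi-\pi')(\pi-\pi')+O(|y-y'|^{1/2}).
\]
A characteristic spends a bounded time in $\{0<\Phi<t_0\}$. Where $\Phi\ge t_0$, we have $n(y)-\pi\le\frac d{ds}\log\pi$ and $c_0\le\pi\le C$. So $\int_s^0(n(y)-\pi)\le C$ for all $s<0$. For $T\ge1$, either $\pi(-T)=\pi'(-T)=0$, or by symmetry we may assume $y'(-T)\in\Omega$. In the latter case $\int_{-T}^0\pi'\ge c_0T-C$. In both cases
\begin{equation}\label{mod}
|p(x)-p(x')|\le Ce^{-c_0T}+CT\sup_{[-T,0]}|y-y'|^{1/2}.
\end{equation}

We split the continuous function $\Delta\Phi$ into a smooth part and a uniformly small part. By \eqref{LL}, the modulus of continuity of $E$ is then at most $\frac14c_0r|\log r|$ for small $r$. Take $r=|x-x'|$ small and $T=(2/c_0)\log|\log r|$. Osgood's inequality gives
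\[
|y-y'|\le r^{\exp(-c_0T/4)}=\exp(-|\log r|^{1/2})\quad\text{on }[-T,0].
\]
So \eqref{mod} yields $|p(x)-p(x')|\le C|\log r|^{-2}$. Thus $\Delta\Phi$ and $\Delta n$ are locally Dini continuous in $\Omega\cup\cA$, which implies $\Phi,n\in C^2(\Omega\cup\cA)$.

If $\nabla\Phi\ne0$ in $\Omega$, every backward characteristic reaches $\cA$ transversally in finite time. Then \eqref{ric} shows that $p$ is as regular as $\nabla\Phi$ and $n$. Alternating this with Schauder estimates gives $p,n,\Phi\in C^\infty(\Omega\cup\cA)$.

{\it Now let $\Omega\subset\mathbb R^2$ be doubly connected.} We count critical points by their indices, as is done for linear equations in \cite{AM}. At a critical point in $\Omega$, \eqref{ric} gives $p=n$, that is, $\Delta\Phi=0$. So either the point is a nondegenerate saddle or $D^2\Phi$ vanishes there. There are at most countably many saddles. Hence we can choose $\ve\in(0,c_0/2)$ so that the operator norm $|D^2\Phi|$ differs from $\ve$ at every critical point.

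Let $U=\{t_0<\Phi<t,\ |D^2\Phi|<\ve\}$ and $z=p-n$. Along characteristics in $U$,
\[
\dot z=-pz+O(|\nabla\Phi|),\qquad\frac d{ds}|\nabla\Phi|\ge-\ve|\nabla\Phi| .
\]
So $w=|z|-L|\nabla\Phi|$ satisfies $\dot w\le-c_0w$ if $L$ is large. A backward characteristic can leave $U$ only where $\Phi=t_0$ or $|D^2\Phi|=\ve$. This part of $\partial U$ is compact and free of critical points, so $w\le0$ there if $L$ is large. Since $w$ is bounded, it follows that $w\le0$ in $U$. That is, $|\Delta\Phi|\le L|\nabla\Phi|$ in $U$.

By the similarity principle \cite{Ve}, $\partial_1\Phi-i\partial_2\Phi=e^\sigma F$ in $U$, with $\sigma$ continuous and $F$ holomorphic. The function $F$ cannot vanish on a whole component of $U$, because that component would be open and closed in $\Omega$. As $t$ was arbitrary, every zero of $\nabla\Phi$ in $\Omega$ is isolated and has negative index.

Finally let $t<\la$ be a regular value. By Lemma \ref{lmax}(i), each component of $\{\Phi<t\}$ adjoins $\cA$ and each component of $\{\Phi>t\}$ adjoins $\cC$. So both sets are connected, and $\{0<\Phi<t\}$ is bounded by two Jordan curves. On each of them $\nabla\Phi$ is normal and nonzero. Hence the indices of the zeros between the curves add up to zero, and there are no such zeros. Letting $t\to\la$ completes the proof.
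\end{proof}

\end{document}
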